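\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\sm}{\nu_{\mathrm s}}
\newcommand{\smd}{\nu_{\mathrm s}^\dagger}
\newcommand{\rstates}{\mathbf{\Gamma}_{\bullet}}
\newcommand{\rstatesd}{\mathbf{\Gamma}^\dagger_{\bullet}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\title[Stationary Measures on Dyadic Lattice Graphs]{Singular Stationary Measures on Dyadic Lattice Graphs:\\ A Short Proof}
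\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyons and White proved that rooted dyadic lattice graphs carry exactly one probability measure that is stationary for simple random walk, that their planar duals do too, and that the two measures are mutually singular. This settled a question of Curien. We give a short, self-contained proof of the whole statement. Stationarity is a linear recursion for Fourier coefficients on the dyadic integers, and an elementary maximum principle for this recursion yields both uniqueness and singularity.
\end{abstract}

\maketitle

\section{Introduction}

Unimodular random graphs behave well under planar duality. Aldous and Lyons \cite[Example 9.6]{AL} showed that, subject to a finiteness condition, the dual of a unimodular random plane graph becomes unimodular after a suitable biasing, and duality is among the tools of the general theory developed in \cite{AHNR}. Benjamini and Curien \cite{BC} studied random rooted graphs under the sole assumption that they are \defn{stationary}, meaning that the law does not change when the root takes one step of simple random walk. Curien asked whether duality survives in that generality. Lyons and White \cite{LW} made his question precise as follows.

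\begin{Question}\label{q.curien}
Suppose that $(G,o)$ is a stationary random rooted plane graph, with both $G$ and its dual $G^\dagger$ locally finite. Root $G^\dagger$ at a uniformly chosen face incident to $o$. Must the law of this rooted graph be equivalent to a stationary law?
\end{Question}

They showed that the answer is no by means of dyadic lattice graphs. These rooted graphs are indexed by the dyadic integers, $\Z_2$, and so are their rooted duals. The main theorem of \cite{LW} says that the stationary probability measures of the two families, each of which exists and is unique, are mutually singular on $\Z_2$. Our purpose is to give a short proof of this theorem, existence and uniqueness included (Theorem~\ref{t.main}).

The proof in \cite{LW}, the only earlier one that we know, studies the trajectories of the walk. Drift estimates provide regeneration times, and renewal theory then produces the stationary measure. Harmonic measure is constructed and shown to have no atoms, and an ergodic argument identifies it with the frequencies of blocks of digits under the stationary measure. Finally, reflections and reversals of paths show that harmonic measure is not uniform.

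We work directly with the equation for stationarity under a single step, and we neither use nor reprove the results of \cite{LW} on harmonic measure. For the dual walk, taking a supremum in the Fourier transform of that equation shows that Haar measure is the only stationary measure. For the primal walk, we obtain two linear relations between two Fourier transforms, $F$ and $G$. Boundedness alone forces $G\ge0$ and $F\le 3G$. These inequalities give uniqueness, and they also prevent $G$ from vanishing at infinity.

The graphs, their coding by $\Z_2$, and the fact that the dual stationary measure is Haar measure are all from \cite{LW}. Two other ideas are borrowed. Ruling out absolute continuity by bounding Fourier coefficients below with a convergent product is the method of Erd\H{o}s \cite{Erdos} for Bernoulli convolutions; Brieussel and Tanaka \cite{BT} applied it to random walks on the group Sol. There the product comes from independence, whereas here it comes from the inequality $F\le3G$. The passage from failure of absolute continuity to singularity is the usual argument for a law of pure type; see \cite[Theorem 2.5]{DF}. We include its brief proof.

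In Section~\ref{s.notation}, we define the graphs and write both walks as Markov chains on $\Z_2$. In Section~\ref{s.unique}, we prove the two inequalities and show that each chain has exactly one stationary measure. Section~\ref{s.singular} deduces singularity.

\section{Notation and Coding}\label{s.notation}

For $a\in\Z_2$, let $\half a$ be $a/2$ if $a$ is even and $(a-1)/2$ if $a$ is odd.

\begin{Definition}
Join each $(m,b)\in\Z\times\Z_2$ to $(m,b+1)$ by a \defn{horizontal} edge and to $(m+1,2b)$ by a \defn{vertical} edge. We call $m$ the \defn{level} and $b$ the \defn{label} of $(m,b)$. The \defn{dyadic lattice graph} $\Gamma_a$ is the component of $(0,a)$, rooted there. It is drawn in the plane with level $m$ on the horizontal line at height $-m$, its vertices spaced $2^{-m}$ apart with labels increasing to the right, and with its vertical edges vertical.

Each face is a rectangle with one edge on top and two on the bottom. A face receives the label of its upper left corner; see Figure~\ref{f.labels}. Let $\Gamma_a^\dagger$ be the plane dual of $\Gamma_a$, rooted at the face whose upper left corner is $(0,a)$. Put $\rstates:=\{\Gamma_a : a\in\Z_2\}$ and $\rstatesd:=\{\Gamma^\dagger_a : a\in\Z_2\}$.
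\end{Definition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.25cm,y=1.4cm,font=\small]
\foreach \y in {0,1,2} \draw (-0.4,\y)--(8.4,\y);
\foreach \x in {0,4,8} {\draw (\x,2)--(\x,1); \fill (\x,2) circle (1.5pt);}
\foreach \x in {0,2,4,6,8} {\draw (\x,1)--(\x,0); \fill (\x,1) circle (1.5pt);}
\foreach \x in {0,...,8} \fill (\x,0) circle (1.5pt);
\fill (4,1) circle (2.7pt);
\node[above right] at (4,1) {$a$};
\node[above] at (2,1) {$a-1$};
\node[above] at (6,1) {$a+1$};
\node[above] at (4,2) {$a/2$};
\node[below] at (4,0) {$2a$};
\node[below] at (5,0) {$2a+1$};
\node[blue] at (5,0.5) {$a$};
\node[blue] at (3,0.5) {$a-1$};
\node[blue] at (6,1.65) {$a/2$};
\node[blue] at (2,1.65) {$a/2-1$};
\end{tikzpicture}
\end{center}
\caption{Labels of vertices (black) and faces (blue) near a vertex with even label $a$.}
\label{f.labels}
\end{figure}

As in \cite{LW}, rooted plane graphs are taken up to orientation-preserving isomorphism. A vertex labelled $a$ has degree $\deg a$, equal to $4$ if $a$ is even and to $3$ if $a$ is odd. The next proposition shows that the labels carry no extra information. The way that its proof reads off digits is that of \cite[Section 2]{LW}.

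\begin{Proposition}\label{p.coding}
Each of the unlabelled rooted plane graphs $\Gamma_a$ and $\Gamma_a^\dagger$ determines $a$.
\end{Proposition}

\begin{proof}
At a vertex of degree $4$, the edges form two opposite pairs. The horizontal pair leads to two vertices of degree $3$, and the vertical pair does not. Every edge has an endpoint of degree $4$, so we can tell which edges are vertical. The top and bottom of a face have different numbers of edges, so we can tell up from down, and then the orientation tells left from right.

The degree of the root gives the last binary digit of $a$. Stepping up, after first stepping left if $a$ is odd, leads to a vertex labelled $\half a$. Repeating this gives all the digits. Finally, $\Gamma^\dagger_a$ determines its own dual together with a marked face, and rooting at the upper left corner of that face gives $\Gamma_a$.
\end{proof}

A ball about the root depends on only finitely many digits of $a$. Since $\Z_2$ is compact, the bijections $a\mapsto\Gamma_a$ and $a\mapsto\Gamma_a^\dagger$ are therefore homeomorphisms for the local topology. We use them to identify both $\rstates$ and $\rstatesd$ with $\Z_2$. Moving the root to a vertex or face labelled $b$ produces $\Gamma_b$ or $\Gamma_b^\dagger$, respectively, so the two simple random walks become the following chains.
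\begin{itemize}
\item The \defn{primal walk} on $\rstates$ moves from $a$ to one of $a+1$, $a-1$, $2a$ and, if $a$ is even, $a/2$. Each move has probability $1/\deg a$.
\item The \defn{dual walk} on $\rstatesd$ moves from $a$ to one of $a+1$, $a-1$, $2a$, $2a+1$ and $\half a$. Each move has probability $1/5$.
\end{itemize}

Let $\lambda$ be Haar probability measure on $\Z_2$. For Borel sets $A$, we have $\lambda(A+1)=\lambda(A)$ and $\lambda(2A)=\lambda(A)/2$. Hence images and preimages of $\lambda$-null sets under any of these moves are $\lambda$-null.

Let $\U$ be the set of $z\in\C$ such that $z^{2^n}=1$ for some $n\ge0$. For such $z$, the power $z^a$ is defined for $a\in\Z_2$ by reducing $a$ modulo $2^n$. The \defn{Fourier transform} of a finite signed measure $\mu$ on $\Z_2$ is the bounded function
\[
\widehat\mu(z):=\int z^a\,d\mu(a)\qquad(z\in\U).
\]
For example, $\widehat\lambda(z)=0$ for all $z\ne1$. The functions $a\mapsto z^a$ span the locally constant functions, which are dense in $C(\Z_2)$ and in $L^1(\lambda)$. This gives the two standard facts that we need: $\widehat\mu$ determines $\mu$; and if $\mu\ll\lambda$, then $\widehat\mu$ tends to $0$ along every sequence of distinct points of $\U$ (the Riemann--Lebesgue lemma). Note also that $|1-z|^2=2-z-\bar z$ on $\U$.

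\section{Stationary Measures: Existence and Uniqueness}\label{s.unique}

Both walks have stationary probability measures, by the Krylov--Bogolyubov argument. Indeed, the transition operator $P$ of either walk preserves continuity of functions on the compact space $\Z_2$, so the averages $\frac1n\sum_{k<n}\delta_0P^k$ have a weak limit point, and it is stationary. We turn to uniqueness, beginning with the dual walk.

\begin{Proposition}\label{p.dual}
The only stationary probability measure for the dual walk is $\smd:=\lambda$.
\end{Proposition}

\begin{proof}
Let $\nu$ be a stationary probability measure. Checking even and odd $a$ separately shows that $z^{\half a}=\sum_{y^2=z}\frac{1+\bar y}{2}\,y^a$. Stationarity applied to the function $z^a$ therefore says that
\[
5\widehat\nu(z)=(z+\bar z)\,\widehat\nu(z)+(1+z)\,\widehat\nu(z^2)+\sum_{y^2=z}\frac{1+\bar y}{2}\,\widehat\nu(y).
\]
Put $u(z):=(1-z)\widehat\nu(z)$ and $M:=\sup_{\U}|u|\le2$. Multiplying by $1-z=(1+y)(1-y)$ gives
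\[
\bigl(3+|1-z|^2\bigr)\,u(z)=u(z^2)+\sum_{y^2=z}\frac{|1+y|^2}{2}\,u(y).
\]
The right side has modulus at most $3M$, because $|1+y|^2+|1-y|^2=4$. On the left side, $|1-z|\ge|u(z)|$. Taking the supremum over $z$ yields $(3+M^2)M\le3M$, so $M=0$. Thus $\widehat\nu(z)=0$ for all $z\ne1$, which means that $\nu=\lambda$.
\end{proof}

Now let $\mu$ be a stationary probability measure for the primal walk. Define $d\rho(a):=d\mu(a)/\deg a$ and
\begin{equation}\label{e.FG}
F(z):=\widehat\rho(z),\qquad G(z):=F(z)-\int_{2\Z_2}z^{a/2}\,d\rho(a).
\end{equation}
Then $G$ is the Fourier transform of the signed measure $A\mapsto\rho(A)-\rho(2A)$, which is the net flow of probability down the vertical edges whose upper labels lie in $A$. Its total mass is $G(1)=\rho(1+2\Z_2)\ge0$.

Computing $\int_{2\Z_2}z^a\,d\rho(a)$ in two ways gives our first relation,
\begin{equation}\label{e.mean}
\frac{F(z)+F(-z)}2=F(z^2)-G(z^2).
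\end{equation}
Since $\deg=3+\mathbf 1_{2\Z_2}$, stationarity applied to $z^a$ says that
\[
3F(z)+\bigl[F(z^2)-G(z^2)\bigr]=(z+\bar z)F(z)+F(z^2)+\bigl[F(z)-G(z)\bigr].
\]
Here the left side is $\widehat\mu(z)$, and the three terms on the right come from the sideways, downward and upward moves. This simplifies to our second relation,
\begin{equation}\label{e.step}
G(z^2)=G(z)+|1-z|^2F(z).
\end{equation}

\begin{Definition}
A pair of bounded functions $F,G\colon\U\to\C$ is a \defn{solution} if it satisfies \eqref{e.mean} and \eqref{e.step} for all $z\in\U$.
\end{Definition}

The following maximum principle is the main step. To prove each of its inequalities, we show that a violation leads, by repeatedly taking square roots, to unbounded growth.

\begin{Lemma}\label{l.max}
If $(F,G)$ is a real solution with $G(1)\ge0$, then $G\ge0$ and $F\le3G$ on $\U$.
\end{Lemma}

\begin{proof}
Suppose that $G$ takes a negative value. Repeated squaring brings every point of $\U$ to $1$, so some $z_0$ has $G(z_0)<0\le G(z_0^2)$. By \eqref{e.step}, $F(z_0)>0$. Thus, with $\epsilon:=-G(z_0)>0$, the set
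\[
S:=\{z\in\U : F(z)\ge0,\ G(z)\le-\epsilon\}
\]
is nonempty. By \eqref{e.mean}, each $z\in S$ has a square root $y$ with
\[
F(y)\ge F(z)-G(z)\ge F(z)+\epsilon.
\]
Since $F(y)>0$, \eqref{e.step} gives $G(y)\le G(z)$, so $y\in S$. Iterating contradicts the boundedness of $F$. Hence $G\ge0$.

Suppose next that $\delta:=F(z)-3G(z)>0$ for some $z$. Choose a square root $y$ of $z$ with $\operatorname{Re}y\ge0$, so that $|1+y|\ge1$. Applying \eqref{e.step} at $-y$ and using $G\ge0$, we get
\[
F(-y)=\frac{G(z)-G(-y)}{|1+y|^2}\le G(z).
\]
Therefore, by \eqref{e.mean},
\[
F(y)=2F(z)-2G(z)-F(-y)\ge2F(z)-3G(z)=3G(z)+2\delta.
\]
Again $F(y)>0$, so $G(y)\le G(z)$, and thus $F(y)-3G(y)\ge2\delta$. Iterating contradicts the boundedness of $F-3G$.
\end{proof}

\begin{Proposition}\label{p.primal}
The primal walk has exactly one stationary probability measure, $\sm$. The solution \eqref{e.FG} associated to it is real and has $G(1)>0$.
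\end{Proposition}

\begin{proof}
A real solution with $G(1)=0$ vanishes identically: Lemma~\ref{l.max}, applied to both $(F,G)$ and $(-F,-G)$, gives $G=0$ and then $F=0$.

Let $(F,G)$ come from a stationary probability measure $\mu$. The relations \eqref{e.mean} and \eqref{e.step} have real coefficients and $G(1)$ is real, so the imaginary part of $(F,G)$ vanishes by the preceding paragraph. Lemma~\ref{l.max} now gives $3G(1)\ge F(1)=\rho(\Z_2)>0$. If $(F',G')$ comes from another stationary probability measure $\mu'$, then with $c:=G'(1)/G(1)$, the solution $(F'-cF,\,G'-cG)$ also vanishes. Since Fourier transforms determine measures, $\mu'=c\mu$, and comparing total masses gives $c=1$.
\end{proof}

\section{Fourier Coefficients and Singularity}\label{s.singular}

By \eqref{e.step} and Lemma~\ref{l.max}, the function $G$ loses only a small fraction of its value between $z^2$ and $z$ when $z$ is close to $1$. We follow successive square roots that converge to $1$.

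\begin{Proposition}\label{p.singular}
The measure $\sm$ is singular with respect to $\lambda$.
\end{Proposition}

\begin{proof}
Let $(F,G)$ be the solution associated to $\sm$, and put $\zeta_n:=e^{2\pi i/2^n}$. For $n\ge1$, \eqref{e.step} and the inequality $F\le3G$ give
\[
G(\zeta_{n-1})\le\bigl(1+3|1-\zeta_n|^2\bigr)\,G(\zeta_n).
\]
Because $G(1)>0$ and $\sum_k|1-\zeta_k|^2<\infty$, it follows that
\[
\inf_{n\ge0}G(\zeta_n)\ge G(1)\prod_{k\ge1}\bigl(1+3|1-\zeta_k|^2\bigr)^{-1}>0.
\]
If $\sm$ were absolutely continuous with respect to $\lambda$, then the signed measure $A\mapsto\rho(A)-\rho(2A)$ would be as well, and the Riemann--Lebesgue lemma would give $G(\zeta_n)\to0$. So $\sm$ is not absolutely continuous.

Let $\alpha$ be the absolutely continuous part of $\sm$, which is the largest absolutely continuous measure dominated by $\sm$. Let $P$ be the primal transition operator. Then $\alpha P\le\sm P=\sm$, and $\alpha P\ll\lambda$ because preimages of null sets under the moves are null. Hence $\alpha P\le\alpha$, and equality holds because the total masses agree. By Proposition~\ref{p.primal}, $\alpha$ is a multiple of $\sm$. As $\sm$ is not absolutely continuous, $\alpha=0$.
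\end{proof}

We can now prove the theorem of Lyons and White, and with it the negative answer to Question~\ref{q.curien}.

\begin{Theorem}\label{t.main}
Each of\/ $\rstates$ and $\rstatesd$ carries a unique stationary probability measure, and these measures, $\sm$ and $\smd$, are mutually singular on $\Z_2$. Moreover, let $\nu$ be the measure on $\rstatesd$ that $\sm$ induces when the dual is rooted at a uniformly chosen face incident to the primal root. Then $\nu$ is singular with respect to every stationary probability measure on rooted plane graphs.
\end{Theorem}

\begin{proof}
The first sentence follows from Propositions \ref{p.dual}, \ref{p.primal} and \ref{p.singular}.

Choose a Borel set $N$ with $\sm(N)=1$ and $\lambda(N)=0$. The faces incident to a vertex labelled $a$ have the labels $a$, $a-1$, $\half a$ and $\half{(a-1)}$, the last two being the same face when $a$ is odd. Thus $\nu$ is carried by the union of the images of $N$ under these four maps, which is $\lambda$-null.

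Finally, let $\eta$ be any stationary probability measure on rooted plane graphs. Both $\rstatesd$ and its complement are closed under moving the root, so the restriction of $\eta$ to $\rstatesd$ is stationary. By Proposition~\ref{p.dual}, this restriction is a multiple of $\lambda$, possibly zero. Hence $\nu$ and $\eta$ are mutually singular.
\end{proof}

\end{document}
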